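\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cltw}{\textbf{CL12}}
\newcommand{\clr}{\textbf{CLR}}
\newcommand{\ada}{\mbox{\large$\sqcap$}}
\newcommand{\ade}{\mbox{\large$\sqcup$}}
\newcommand{\ured}{\mathrel{\circ\!\!-}}
\newcommand{\elz}[1]{\lVert #1\rVert}
\newcommand{\past}{\operatorname{past}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A logical basis for randomized constructive systems,\\ and the absence of a complete quantum one}
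\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Japaridze proposed the calculus \cltw\ of computability logic as a common basis for complexity-oriented constructive theories. We determine what becomes of this proposal when feasibility means randomized or quantum polynomial time with negligible error. For randomized machines, \cltw\ is unsound unless factoring is easy. We construct a calculus \clr\ for the same language, in which the reuse of a resource is subject to a condition on the flow of information. It proves exactly those inferences between interactive problems that preserve randomized polynomial time relative to every oracle. For quantum machines no such calculus exists: the inferences that preserve quantum polynomial time relative to every unitary oracle are not recursively enumerable, even for monadic sentences with a single quantifier.
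\end{abstract}

\section{Introduction}

In {\bf computability logic} \cite{Jap03}, a sentence describes a game between a machine and its environment, and to assert the sentence is to claim that the machine can win. Japaridze \cite{Japbasis} argued that one deductive system, \cltw, can serve as the logic of all complexity-oriented theories of this kind. Its sequents $E_1,\ldots,E_k\ured F$ say that $F$ can be won with the help of the $E_i$. The machine may duplicate any position reached in an $E_i$ and continue the copies differently. He proved \cltw\ sound and complete for strategies that do not depend on the interpretation, and showed that passing from $E_1,\ldots,E_k$ to $F$ preserves deterministic polynomial time and many larger classes. Arithmetics for a wide range of deterministic classes were later built on this basis \cite{Japcla,Japbuild}.

The purpose of such a theory is to turn proofs into efficient programs. Efficient programs, however, may toss coins or run on quantum hardware. What is the logic of interactive problems that are feasible in these senses? This paper gives three answers.

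First, it is not \cltw. If the inferences of \cltw\ preserve randomized polynomial time, then every compressing circuit has an easily found collision, and integers can be factored (Theorem \ref{unsound}). A randomized strategy may depend on keeping a secret, and one copy of a duplicated position can give away the secret on which the other relies.

Second, randomized feasibility has a complete logic. The calculus \clr\ of Section \ref{logic} records which answers each piece of data may depend on. It permits duplication, but forbids sending into one branch of a play data that depend on another branch of the same play. We prove that \clr\ derives exactly the inferences that preserve randomized polynomial time, with negligible error, relative to every oracle (Theorem \ref{main}). This kind of completeness is stronger than completeness for interpretation-independent strategies. The machine for the conclusion may depend arbitrarily on the interpretation and on the machines for the premises, may call them polynomially often, and may use coins of its own. None of this turns out to help: a fixed reduction with a bounded number of calls always suffices.

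Third, quantum feasibility has no complete logic. The inferences that preserve quantum polynomial time relative to every unitary oracle are not recursively enumerable (Theorem \ref{quantum}). The proof uses $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}. Its main step shows that an efficient reduction can exploit the finite dimension of the memory of the machine it calls.

The dangers of duplicating a randomized party are familiar in cryptography, from reset attacks \cite{CGGM} and inaccessible entropy \cite{HRVW}. The example in Section \ref{wrong} is the standard hashing example behind the latter notion, written as a sequent. Particular safe patterns are familiar too, such as the forking lemma \cite{PS}. What we add is a description of all valid patterns, in a first-order language and against unbounded environments. Within computability logic, restarting and duplicating are known to validate different principles \cite{Japsep}; our discipline lies between the two. Existing logics and arithmetics for randomized computation \cite{IK,Jer07,ADDOP} formalize security proofs, approximate counting or classes of functions. We know of no earlier completeness theorem for inferences between randomized interactive problems. The sentences of Section \ref{qsec} are modelled on compiled nonlocal games \cite{KLVY}, which descend from tests of quantumness \cite{BCMVV}. The general bound for those games in \cite{KMPSW} is the commuting operator value, whereas our argument needs the finite-dimensional value.

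\section{Games in rounds and machines with coins}

The language is that of \cltw. {\bf Formulas} are built from literals, $\top$ and $\bot$ by $\wedge,\vee,\forall,\exists$ and the {\bf choice operators} $\sqcap,\sqcup,\ada x,\ade x$. Function letters and identity are allowed. The {\bf constants} are the binary numerals. An {\bf interpretation} is a classical structure, so each constant {\bf names} an object. An object may have many names or none.

An occurrence is a {\bf surface} occurrence if it is not in the scope of a choice operator. A {\bf $\top$-move} replaces a surface occurrence of $G_0\sqcup G_1$ by one of the $G_i$, or a surface occurrence of $\ade xG(x)$ by $G(c)$ for a constant $c$. In the second case $c$ is the {\bf datum} of the move. A {\bf $\bot$-move} does the same with $\sqcap$ and $\ada$. A {\bf reply} is a finite, possibly empty, sequence of successive $\top$-moves. We write $G\alpha$ and $GR$ for the results of applying a move $\alpha$ or a reply $R$ to $G$.

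The {\bf shape} of a move or reply is what remains when its data are erased. Every move removes a choice operator, so only finitely many shapes can arise from a given formula. The {\bf elementarization} $\elz{G}$ is obtained by changing the surface $\sqcup$- and $\ade$-subformulas of $G$ to $\bot$, and the surface $\sqcap$- and $\ada$-subformulas to $\top$.

A sentence is played as follows. Player $\top$ opens with a reply. After each reply, $\bot$ either stops or makes one move, to which $\top$ replies. When $\bot$ stops at $G$, player $\top$ wins iff $\elz{G}$ is true.\footnote{The plays of \cite{Japbasis} are asynchronous. But a time-bounded machine that has been silent for longer than its bound stays silent until its adversary moves, so its moves fall into replies. Conversely, since the games are static, a machine may serve its adversary's moves one at a time on a fixed schedule. We take rounds as the definition.}

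A {\bf machine} receives $1^n$ and the list of the $\bot$-moves made so far, and outputs its next reply. An illegal output counts as the empty reply. The machine has a private random tape, which stays the same throughout the play, and it may have an oracle. A clock bounds its time by a polynomial in the length of its input. An {\bf environment} is any function, computable or not, that chooses $\bot$'s next action from the play so far. It does not see the random tape.

Fix an oracle and a sequence of interpretations, one for each $n\geq1$. The {\bf error} of a machine on $F$ at $n$ is the supremum, over environments, of the probability that the machine, given $1^n$, loses $F$ under the $n$th interpretation. The sentence $F$ is {\bf solvable} if some machine has {\bf negligible} error on it, that is, error $n^{-\omega(1)}$. Letting the interpretation depend on $n$ is the usual convention of cryptography. It keeps $p\sqcup\neg p$ from being solvable merely because one bit can be built into a machine.

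\begin{definition}
An {\bf inference} is an expression $E_1,\ldots,E_k\Rightarrow F$, where $k\geq0$ and all the formulas are sentences. It {\bf preserves solvability} relative to an oracle if, under every sequence of interpretations that makes all the $E_i$ solvable with that oracle, $F$ is also solvable with it.
\end{definition}

\section{Where \cltw\ goes wrong}\label{wrong}

In the problem {\sc WeakPigeon}, one is given a circuit with $l+1$ inputs and $l$ outputs and must find two input strings with the same image. Integer factoring reduces to it in randomized polynomial time \cite{Jer16}.

\begin{theorem}\label{unsound}
Suppose that $E\Rightarrow F$ preserves solvability, without an oracle, whenever \cltw\ proves $E\ured F$. Then {\sc WeakPigeon}, and hence factoring, can be solved in randomized polynomial time.
\end{theorem}

\begin{proof}
Let every number $c$ code a circuit $C$ as above. Define $h(c,x)$ by the usual iteration \cite{Dam}: start with $v=0^l$, and replace $v$ by $C(v,b)$ for each successive bit $b$ of a suffix-free encoding of $x$. If $x\neq z$ and $h(c,x)=h(c,z)$, tracing the two computations backwards yields a collision of $C$. Use this interpretation on the natural numbers for every $n$, and put
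\begin{align*}
E&=\ada c\,\ade y\,\ada x\,\ade z\,\bigl(h(c,z)=y\wedge z\neq x\bigr),\\
F&=\ada c\,\ade x\,\ade z\,\bigl(h(c,x)=h(c,z)\wedge z\neq x\bigr).
\end{align*}
To solve $E$, choose $z$ uniformly below $2^{n+l}$, announce $y=h(c,z)$, and later reveal $z$. The environment's $x$ is a function of $y$, so at most $2^l$ choices of $z$ lose. The error is at most $2^{-n}$.

The sequent $E\ured F$ is provable in \cltw. Read bottom-up, the proof passes $c$ to $E$, waits for $y$, and applies Replicate. It chooses $0$ for $x$ in one copy and receives $z_1$, chooses $z_1$ for $x$ in the other and receives $z_2$, and answers $F$ with $z_1,z_2$. So $F$ is solvable. Fixing an $n$ at which the error is below $1/3$ gives the required algorithm.
\end{proof}

\section{Logic \clr}\label{logic}

From now on variables may also serve as data. A move or reply is {\bf generic} if its data are distinct fresh variables. Up to renaming there is one generic move or reply of each legal shape.

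Let $N$ be a new unary predicate letter, meant for the named objects. The classical formula $S(G)$, read ``$G$ is {\bf safe}'', is defined by recursion on the number of choice operators:
\[
S(G)\ =\ \elz{G}\ \wedge\ \bigwedge_{\alpha}\ (\forall x\in N)\ \bigvee_{R}\ (\exists\vec y\in N)\ S(G\alpha R).
\]
Here $\alpha$ ranges over the generic $\bot$-moves in $G$, with datum $x$ if any, and $R$ over the generic replies in $G\alpha$, with data $\vec y$.

\begin{lemma}\label{safe}
Interpret $N$ as the set of named objects. If $G$ is a sentence and $S(G)$ is false, then $\bot$, being about to act at $G$, has a strategy that wins against all replies.
\end{lemma}

\begin{proof}
If $\elz{G}$ is false, $\bot$ stops. Otherwise it has a move after which every reply leads to an unsafe sentence, and we use induction.
\end{proof}

Fix an inference $E_1,\ldots,E_k\Rightarrow F$, and let $C$ consist of $0$ and the constants occurring in it. A {\bf state} has the following components:
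\begin{enumerate}
\item a finite forest, each node $u$ of which carries a formula $G_u$;
\item a formula $G$, the {\bf goal};
\item a finite set of variables that includes the free variables of these formulas; these variables and the members of $C$ are the {\bf parameters} of the state;
\item sets of nodes $\past(u)$ for each node $u$, $\past(t)$ for each parameter $t$, and $P$ for the goal. Constants have empty past.
\end{enumerate}
A tree stands for one run of a machine for some $E_i$, with one random tape, continued in several ways. The past of an item lists the replies on which it may depend. A state is {\bf stable} if
\[
\bigwedge_{t}N(t)\ \wedge\ \bigwedge_u S(G_u)\ \rightarrow\ \elz{G}
\]
is classically valid, where $t$ ranges over its parameters and $u$ over its nodes.

\begin{center}{\bf THE RULES OF \clr}\end{center}

We describe each rule by saying how its premises are obtained from its conclusion.

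\begin{description}
\item[Start.] Select $i\leq k$. There is one premise for each generic reply $R$ in $E_i$. It has a new root $v$ carrying $E_iR$. The node $v$ and the data of $R$ have past $\{v\}$.

\item[Ask.] Select a node $u$ and a $\bot$-move $\alpha$ in $G_u$ whose datum, if any, is a parameter. Let $Y$ be the past of that datum, or $\emptyset$ if there is none. The selection must satisfy the
\begin{quote}
{\bf Flow condition:} every node of $Y$ in the same tree as $u$ is $u$ or an ancestor of $u$.
\end{quote}
There is one premise for each generic reply $R$ in $G_u\alpha$. In it, $u$ has a new child $v$ carrying $G_u\alpha R$. The node $v$ and the data of $R$ have past $\past(u)\cup Y\cup\{v\}$.

\item[Choose.] Select a $\top$-move in the goal whose datum, if any, is a parameter. In the single premise this move has been made, and the past of its datum has been added to $P$.

\item[Wait.] The conclusion must be stable. There is one premise for each generic $\bot$-move in the goal. In it this move has been made, and its datum, if any, has past $P$.
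\end{description}

The {\bf initial state} has goal $F$ and no nodes or variables. A {\bf proof} of a state is a finite tree of rule applications with that state at the root; its leaves are applications of Wait without premises. The inference is {\bf provable} if its initial state is. Provability is recursively enumerable, because classical validity is.

\begin{example}
From $\ade y\ada x\ade z\,p(y,x,z)$, the calculus derives
\[
\ade y\ada x\ada x'\ade z\ade z'\bigl(p(y,x,z)\wedge p(y,x',z')\bigr).
\]
Start gives $y$ at a root $u$, and we Choose it. Two Waits give $x$ and $x'$, both with past $\{u\}$. We Ask $u$ with each of them, Choose the answers, and Wait. A premise in which an expected answer is missing has a node whose safety formula is contradictory, and is proved by Wait alone.

If $\ada x'$ and $\ade z$ are interchanged in the conclusion, the sequent is still provable in \cltw. But the past of $x'$ now contains the first child of $u$, and the second Ask is barred.
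\end{example}

\begin{example}
The inference $p\rightarrow\ade x\,q(x)\ \Rightarrow\ \ade x(p\rightarrow q(x))$ is provable. Apply Start, and Choose the datum received, or $0$ if the reply is empty. This uses the fact that a time-bounded machine can be seen to have stayed silent, which \cltw\ does not exploit.
\end{example}

\section{The soundness of \clr}

\begin{theorem}\label{sound}
From a proof of $E_1,\ldots,E_k\Rightarrow F$ with $c$ states, and machines ${\cal M}_1,\ldots,{\cal M}_k$, one can construct a machine $\cal M$ with the following property. For every oracle, interpretation and $n$, if each ${\cal M}_i$ has error at most $\varepsilon$ on $E_i$, then $\cal M$ has error at most $c\varepsilon$ on $F$. Moreover, $\cal M$ makes at most $c$ distinct calls to the ${\cal M}_i$, and uses coins only to supply their random tapes.
\end{theorem}

\begin{proof}
The machine $\cal M$ reserves an independent tape for each application of Start. It walks through the proof from the initial state, assigning numerals to variables. At Start it obtains the opening reply of ${\cal M}_i$. At Ask it runs the machine of $u$'s tree, with the tape of that tree, on the $\bot$-moves leading to $u$ followed by $\alpha$. In both cases the shape of the reply determines the next state, and its data become the values of the new variables. At Choose it appends the move to the reply it is preparing. At Wait it delivers that reply, and the environment's move, if any, determines the next state. Only boundedly many polynomial time computations are composed.

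Fix an environment. The play ends at a stable state, so $\cal M$ wins if all the nodes it has created are safe. It therefore suffices to prove the following. Let $b$ be a path in the proof from the initial state to a state in which a node $v$ has just been created. Then
\begin{equation}\label{one}
\Pr[\text{the walk follows $b$ and $G_v$ is unsafe}]\leq\varepsilon .
\end{equation}

Let $\tau$ be the tree of $v$ and ${\cal M}_i$ its machine. Fix all tapes except that of $\tau$, and call a value of this last tape {\em suitable} if the walk follows $b$. All shapes along $b$ are fixed. We claim that, for any two suitable tapes:
\begin{enumerate}
\item[(a)] if they give the same replies at the nodes of $\past(u)\cap\tau$, they give the same moves and replies along the whole path to the node $u$;
\item[(b)] if they give the same replies at $\past(t)\cap\tau$, they give the parameter $t$ the same value;
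\item[(c)] if they give the same replies at $P\cap\tau$, they give the same play of $F$ so far.
\end{enumerate}
This is proved by induction along $b$. When a node $w$ is created, its past includes those of its parent and of the datum asked, so the history up to the last reply is the same. If $w\in\tau$, the last reply is the same because $w\in\past(w)$. If $w\notin\tau$, it is computed from the same history and the same tape. This proves (a) for $w$ and (b) for its variables. Choose preserves (c) by (b). The new variable of Wait satisfies (b), and (c) persists, because the environment's move is a function of the play of $F$.

Let $v_0,\ldots,v_r=v$ be the path to $v$ in $\tau$. By (b) and the Flow condition, for suitable tapes the move that leads from $v_{j-1}$ to $v_j$ is a function of the replies at $v_0,\ldots,v_{j-1}$. Let an environment for a single play of $E_i$ compute its first $r$ moves by these functions, stopping wherever they are undefined. If the sentence then reached is unsafe, let it continue by Lemma \ref{safe}. This environment defeats ${\cal M}_i$ on every tape for which the event in (\ref{one}) occurs. Averaging over the other tapes proves (\ref{one}).
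\end{proof}

\section{The completeness of \clr}

\begin{theorem}\label{complete}
There is an oracle $O$ with the following property. For every unprovable inference $E_1,\ldots,E_k\Rightarrow F$ there is a sequence of interpretations under which, relative to $O$, each $E_i$ has a machine with error at most $2^{-n/2}$, while $F$ is not solvable.
\end{theorem}

The proof takes the rest of this section. The oracle will offer a pool of winning strategies for the $E_i$. A secret seed selects a member of the pool, and each name handed out carries tags, computed from seeds, that record its past. The oracle refuses to answer when it sees a tag from the wrong branch. An environment can hardly ever produce such a tag, whereas a machine that violates the Flow condition cannot avoid it. We make the pool large enough to keep a given machine from finding two seeds for one member, but still of polynomial size. The machine's most likely behavior then has inverse polynomial probability, and we make that behavior lose.

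Some ingredients are borrowed: unguessable names from generic models \cite{Shoup}, limited independence as a defense against rewinding from \cite{GK}, and a pool of polynomial size from small-range distributions \cite{Zha}. Following unprovable premises is the method of \cite{Japbasis}.

Until Subsection \ref{assemble}, fix an unprovable inference $X$. Let $d\geq1$ bound the number of choice operators in each of its sentences.

\subsection{Scenarios}

For $m\geq1$, define {\bf symbols} and {\bf addresses}, with their {\bf depths}, by simultaneous induction.
\begin{itemize}
\item The members of $C$ and the letters $y_1,\ldots,y_d$ are symbols of depth $0$.
\item An address is a tuple $u=(i,a;\alpha_1,\ldots,\alpha_j)$ with $1\leq i\leq k$, $1\leq a\leq m$ and $0\leq j\leq d$. Each $\alpha_h$ is a $\bot$-move, of a shape that can arise from $E_i$, whose datum, if any, is a symbol. The depth of $u$ is one more than the greatest depth of these data, or $1$ if there are none.
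\item For each address $u$, the expressions $u.1,\ldots,u.d$ are symbols of the same depth as $u$.
\end{itemize}
The addresses form a forest under extension, with one tree for each pair $(i,a)$. For fixed $D$, induction on $D$ shows that the number of symbols and addresses of depth at most $D$ is bounded by a polynomial in $m$.

We shall name nodes by addresses and variables by symbols. A root made by Start from $E_i$ is some $(i,a;\,)$. The child made by Ask from $u$ and $\alpha$ is $u$ extended by $\alpha$. The variables introduced with a node $u$ are $u.1,u.2,\ldots$, and the variable introduced by the $r$th Wait is $y_r$. A state reached from the initial one in this way, with no address used twice, is {\bf canonical}. The choice of names does not affect provability.

A {\bf scenario} consists of a structure for the language with $N$, a value $\val(t)\in N$ for each symbol $t$, and a reply $R_u$ and formula $G_u$ for each legal address $u$. It must satisfy these conditions.
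\begin{itemize}
\item A constant in $C$ has the value given to it by the structure. The data of $R_u$ are $u.1,u.2,\ldots$.
\item Every root $u=(i,a;\,)$ is {\bf legal}, and $G_u=E_iR_u$.
\item The extension $v$ of $u$ by $\alpha$ is legal iff $u$ is legal and $\alpha$ is a legal move in $G_u$. In that case $G_v=G_u\alpha R_v$.
\item Every $S(G_u)$ is true under $\val$.
\end{itemize}
No Flow condition is imposed on a scenario.

\begin{lemma}\label{extend}
Every unstable canonical state that contains all the roots extends to a scenario in which the elementarization of its goal is false.
\end{lemma}

\begin{proof}
Take a structure and an assignment refuting stability. They make all nodes of the state safe. Give the unused $y_r$ the value of $0$. Now treat the addresses in order of their length as expressions. If $v$ is legal and not in the state, it extends a legal $u$ by a move $\alpha$ whose datum, if any, already has a value in $N$. The truth of $S(G_u)$ supplies a reply $R_v$, and values in $N$ for its data, that make $G_v$ safe. Whatever $v$ is, those symbols $v.l$ that still have no value receive the value of $0$.
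\end{proof}

\subsection{A component of the oracle}

Let $n\geq1$, $1\leq m\leq2^n$ and $D\geq0$. Suppose that the set $\cal A$ of addresses of depth at most $D$ has at most $2^n$ members, and identify it with a subset of the field $\mathbb F$ of $2^n$ elements. A {\bf seed} is a polynomial over $\mathbb F$ of degree at most $d$. A {\bf record} is a partial function from $\cal A$ to $\mathbb F$, written as a list of pairs of field elements. A {\bf component} is determined by a scenario and two tables:
\[
H:\{\text{seeds}\}\rightarrow\{1,\ldots,m\},\qquad
\Sig:\{\text{symbols}\}\times\{\text{records}\}\rightarrow\{0,1\}^n.
\]

The {\bf certified name} $\langle t,Z\rangle$ is a numeral encoding $t$, $Z$, $\Sig(t,Z)$ and a padding of length $n^{\operatorname{depth}(t)}$. The encoding is injective, has linear overhead, and avoids $C$. We {\bf decode} $\langle t,Z\rangle$ as $(t,Z)$, a constant $c\in C$ as $(c,\emptyset)$, and any other numeral as $(0,\emptyset)$. The interpretation associated with the component is the structure of the scenario, with a numeral that decodes as $(t,Z)$ naming $\val(t)$.

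A query consists of an index $i$, a seed $s$, and $j\leq d$ moves of $\bot$ with numerals as data. Decoding the data gives moves $\alpha_1,\ldots,\alpha_j$ with symbols as data, and records $Z_1,\ldots,Z_j$. A move without a datum has the empty record. Put $u_h=(i,H(s);\alpha_1,\ldots,\alpha_h)$. There is an {\bf alarm} at step $h\geq1$ if
\[
Z_h(w)=s(w)\quad\text{for some $w\in{\cal A}$ in the tree $(i,H(s))$ other than $u_0,\ldots,u_{h-1}$.}
\]
The component examines the steps in order. If it meets an illegal move or an alarm, it returns the empty reply. Otherwise it returns $R_{u_j}$, with each datum $t$ replaced by $\langle t,Z\rangle$. Here $Z$ is the union of $Z_1,\ldots,Z_j$ and the pairs $(u_h,s(u_h))$ with $0\leq h\leq j$ and $u_h\in\cal A$. In a union of records, the first value listed for an address prevails.

The length of the answer is bounded by a polynomial in $n$ and the length of the query, and this polynomial depends on $X$ alone. In particular, the new padding is at most $n$ times as long as the query, since depth grows by at most one. So the following is a machine, and the same one for all components: ${\cal M}_i$ reads a seed from its random tape and obtains each reply from the component.

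\begin{lemma}\label{honest}
For any scenario and tables, the error of ${\cal M}_i$ on $E_i$ is at most $md\,|{\cal A}|\,2^{-n}$.
\end{lemma}

\begin{proof}
In a play without alarms, each reply leads to some $G_u$ with its symbols replaced by names of their values. This sentence is safe, so ${\cal M}_i$ wins.

Fix an environment and $a\leq m$. Consider the modified play in which the component uses $a$ in place of $H(s)$ and ignores alarms. There, $u_0,\ldots,u_{h-1}$ and $Z_h$ depend on $s$ only through its values at those of $u_0,\ldots,u_{h-1}$ that lie in $\cal A$. These are at most $d$ values, chosen adaptively. Conditioned on them, $s(w)$ is uniform at every other point $w$. So an alarm condition holds somewhere in the modified play with probability at most $d|{\cal A}|2^{-n}$. Up to its first alarm, the real play is the modified play for $a=H(s)$. Sum over $a$.
\end{proof}

\subsection{Defeating one machine}

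\begin{lemma}\label{defeat}
For every machine $\cal K$ there is a constant $e$ such that the following holds for all sufficiently large $n$. However the rest of the oracle is fixed, some component for $n$ gives each ${\cal M}_i$ error at most $2^{-n/2}$ and gives $\cal K$ error at least $n^{-e}$ on $F$.
\end{lemma}

\begin{proof}
Our environment will use $\langle y_r,Z\rangle$ as the datum of its $r$th move, where $Z$ is the union of the records of all the data in $\cal K$'s replies so far. The length of this name is linear in $n$ and the length of those replies. Hence, for large $n$, the total time of $\cal K$ in such a play is at most $T=n^b$, where the integer $b$ depends only on $\cal K$ and $X$. Put
\[
D=b+1,\qquad m=2T^2 .
\]
Then $|{\cal A}|$ is polynomial in $n$, and Lemma \ref{honest} gives the first assertion. Because of the padding, any certified name written by $\cal K$ has a symbol of depth at most $b$. So all the addresses in its queries lie in $\cal A$. Let $L$, again polynomial in $n$, bound the number of replies that can arise from $F$ with symbols of depth at most $D$ as data.

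Choose the entries of $H$ and $\Sig$, and the tape of $\cal K$, uniformly and independently. A name is {\em issued} once it has occurred in an answer of the component or in a move of the environment. The {\em ideal play} differs from the real one in two ways:
\begin{itemize}
\item every unissued numeral outside $C$ is decoded as $(0,\emptyset)$;
\item the play is aborted as soon as $\cal K$ has submitted two different seeds with the same $H$-value.
\end{itemize}

We construct the environment's moves and a sequence of unprovable canonical states together. Begin with the initial state, and let $B_0$ be the sure event. For $r=1,2,\ldots$ do the following.

\smallskip
{\em Step 1.} Apply Start until all roots are present. Then apply Ask as long as some permitted application creates an address in $\cal A$ that is not yet in the state. Each time, pass to an unprovable premise. This ends because $\cal A$ is finite.

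{\em Step 2.} On the event $B_{r-1}$, run the $r$th round of the ideal play. Decode the data of $\cal K$'s reply and keep only their symbols. Select the result that is most probable among the unaborted runs. Let $B_r\subseteq B_{r-1}$ be the event that the round is not aborted and has this result. Apply Choose to its moves in turn. The state remains unprovable.

{\em Step 3.} If the state is unstable, end the construction and let the environment stop. Otherwise Wait has an unprovable premise. Pass to it, and let the environment make the corresponding move, with the datum described above if one is needed.
\smallskip

Step 2 needs justification, since no scenario has been chosen yet. We show that on $B_{r-1}$, as long as there is no abort, the component consults only nodes of the current state, and the following invariant holds.
\begin{quote}
For every issued $\langle t,Z\rangle$, the symbol $t$ is a variable of the state, and the domain of $Z$ is $\past(t)$. If $w$ is in this domain and belongs to a tree $(i,a)$, then $Z(w)=s(w)$, where $s$ is the unique seed submitted so far with $H(s)=a$.
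\end{quote}
Consider a query. Its root $u_0$ is in the state. Suppose $u_{h-1}$ is in the state and $\alpha_h$ is legal in $G_{u_{h-1}}$. By the invariant and the ideal decoding, the datum of $\alpha_h$, if any, is a parameter. Also by the invariant, an alarm occurs at step $h$ exactly when $u_{h-1}$ and $\alpha_h$ violate the Flow condition. If there is no alarm, Step 1 has therefore put $u_h$ into the state. So the answer does not depend on the scenario outside the state. Its records are formed by the same unions as the pasts in Start and Ask, so the invariant persists. The symbols in $\cal K$'s reply are parameters, so Choose applies. The record in the environment's next name has domain $P$, as Wait requires. This completes the justification.

Condition on the tape, on $\Sig$, and on the entries of $H$ read before round $r$. Each new seed then has a uniform $H$-value. At most $T$ seeds are submitted altogether, so the round is aborted with probability at most $T^2/m=1/2$. Consequently
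\[
\Pr[B_r]\geq\Pr[B_{r-1}]/(2L).
\]
The goal admits at most $d$ moves, so the construction ends at an unstable state in some round $r\leq d+1$. Extend this state to a scenario by Lemma \ref{extend}. In the real play, let the environment follow the constructed moves as long as $\cal K$'s decoded replies are the selected ones, and stop otherwise.

The real play agrees with an unaborted ideal play unless $\cal K$ submits a certified name that has not been issued. The ideal play reads $\Sig(t,Z)$ only when it issues $\langle t,Z\rangle$. So each of the at most $T$ numerals submitted is an unissued certified name with probability at most $2^{-n}$. If $B_r$ occurs and no such name is submitted, the real play stops at the final goal, with its symbols replaced by names of their values, and $\cal K$ loses. The probability of this is at least
\[
(2L)^{-(d+1)}-T2^{-n}\ \geq\ n^{-e}
\]
for a constant $e$ and all large $n$. Fix tables $H$ and $\Sig$ for which the probability over the tape alone is at least as large.
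\end{proof}

\subsection{Assembling the oracle}\label{assemble}

The oracle has a component for each pair $(X,n)$ with $X$ unprovable. To read a bit of an answer, a machine writes $X$, $1^n$, the query and the position of the bit.

Initially all components have $m=1$ and $D=0$, so that ${\cal A}=\emptyset$ and the ${\cal M}_i$ never err. A scenario for them exists: apply Start to each $E_i$ and then Wait while the state is stable, always passing to unprovable premises, and use Lemma \ref{extend}.

Now diagonalize as in \cite{BGS}. List the pairs $(X,{\cal K})$, each infinitely often. For each in turn, choose an $n$ that is large enough for Lemma \ref{defeat} and exceeds all the earlier values of $n$ and $T$. Replace the component $(X,n)$ by the one the lemma provides. The plays considered at earlier stages are too short to query it. In the limit the ${\cal M}_i$ have error at most $2^{-n/2}$ at every $n$. Each $\cal K$ has error at least $n^{-e}$ infinitely often, with $e$ depending only on $\cal K$ and $X$. This proves Theorem \ref{complete}.

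\section{Randomized consequence}

\begin{theorem}\label{main}
The following are equivalent for every inference:
\begin{description}
\item[(i)] It is provable in \clr.
\item[(ii)] There is one reduction, with a bounded number of calls, that turns machines for its premises into a machine for its conclusion and, for all oracles and interpretations, increases the error by at most a fixed factor.
\item[(iii)] It preserves solvability relative to every oracle.
\item[(iv)] It preserves solvability relative to the oracle $O$ of Theorem \ref{complete}.
\end{description}
\end{theorem}

\begin{proof}
Theorem \ref{sound} leads from (i) to (ii). Clearly (ii) implies (iii), and (iii) implies (iv). Theorem \ref{complete} leads from (iv) to (i).
\end{proof}

Since (iii) is closed under composition of inferences, we obtain Cut.

\begin{corollary}
If \clr\ proves $\vec E\Rightarrow F$ and $\vec K,F\Rightarrow G$, then it proves $\vec E,\vec K\Rightarrow G$.
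\end{corollary}

An applied theory may thus take any solvable sentences as axioms and the provable inferences of \clr\ as its logical rule. All of its theorems are then solvable, by machines extracted from their proofs, and no oracle is involved in this. By Theorem \ref{main}, no stronger logical rule can be justified by an argument that relativizes.

\section{Quantum consequence}\label{qsec}

A {\bf quantum machine} exchanges classical moves with its environment but keeps a quantum memory between rounds. Each round is carried out by a uniformly generated circuit of polynomial size. The gate set is finite, universal and closed under inverses, and includes the Hadamard and Toffoli gates. A {\bf unitary oracle} is a sequence of unitaries, the $j$th acting on $j$ qubits. These, their inverses and their controlled versions may be used as gates. Error and solvability are defined as before. An inference is {\bf quantum valid} if it preserves solvability by quantum machines relative to every unitary oracle.

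\begin{theorem}\label{quantum}
The set of quantum valid inferences is not recursively enumerable. This is so even for inferences $E\Rightarrow F$ without function letters or identity, in which $F$ is propositional and $E$ is monadic and has a single quantifier.
\end{theorem}

\subsection{The sentences}

A {\bf measurement} will mean a finite family of orthogonal projections with sum $I$. We write $\lVert\cdot\rVert_1$ and $\lVert\cdot\rVert_2$ for the trace and Hilbert--Schmidt norms. We use $\mathrm{MIP}^*=\mathrm{RE}$ in the following form.

\begin{fact}[\cite{MIP}]\label{mip}
From a Turing machine one can compute finite sets $Q$ and $A$, and a set $W\subseteq Q^2\times A^2$ containing every $(x,x,a,b)$ with $a\neq b$, such that:
\begin{enumerate}
\item[(a)] If the machine halts, there are measurements $(B^x_a)_{a\in A}$, for $x\in Q$, on a finite-dimensional nonzero space with $B^x_aB^y_b=0$ for all $(x,y,a,b)\in W$.
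\item[(b)] If it does not halt, then for all measurements $(B^x_a)_{a\in A}$ and all density matrices $\sigma$ on a finite-dimensional space,
\[
\sum_{(x,y,a,b)\in W}\lVert B^y_b\sqrt\sigma B^x_a\rVert_2^2\ \geq\ \tfrac12 .
\]
\end{enumerate}
\end{fact}

Here is the translation. In \cite{MIP} one computes a two-player game that has a perfect finite-dimensional projective consistent strategy if the machine halts, and has entangled value at most $1/2$ otherwise. Let $Q$ be the disjoint union of the two question sets and $A$ a common answer set. Let $W$ consist of the required diagonal quadruples and the rejected quadruples whose questions are asked with positive probability.

Write the shared state as a matrix $\Lambda$. Consistency says that $B\Lambda=\Lambda B^{\mathsf T}$ for every projection $B$ of either player. So these projections preserve the range of $\Lambda$, and their restrictions to it satisfy (a). For (b), take $\Lambda=\sqrt\sigma$ and let the second player use transposes. The displayed sum is at least the probability that this strategy loses. By adding dummy questions and unused answers, we may assume that $|A|\geq2$ and that $|Q|\geq2$ is a power of two.

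Take propositional letters $p_x$ for $x\in Q$ and unary letters $q_a$ for $a\in A$. Put
\begin{align*}
\varphi_{y,b}(z)&=\bigvee_{a\in A}q_a(z)\ \wedge\bigwedge_{x,a:\ (x,y,a,b)\in W}\bigl(\neg p_x\vee\neg q_a(z)\bigr),\\
E&=\ade z\ \mathop{\sqcap}_{y\in Q}\ \mathop{\sqcup}_{b\in A}\ \varphi_{y,b}(z),
\qquad\qquad F=\mathop{\sqcup}_{x\in Q}\neg p_x .
\end{align*}
The indexed operators abbreviate iterated binary connectives. We show that $E\Rightarrow F$ is quantum valid iff the Turing machine does not halt. Theorem \ref{quantum} follows.

\subsection{If the machine does not halt}

When $p_x$ is true, the answer to question $x$ is determined by $z$, so asking it hardly disturbs the memory of a machine for $E$. We shall find a question that behaves differently.

Fix any oracle and interpretations, and let $\cal M$ solve $E$ with negligible error $\varepsilon$. Let $\rho_z$ be the unnormalized state of its memory after the opening reply $z$, with one extra value of $z$ for the empty reply. We include in the memory the blank workspace needed later. Then $\rho=\sum_z\rho_z$ is a state on $g$ qubits, where $g$ is polynomial in $n$.

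For $y\in Q$, run the remaining rounds coherently against the moves that select $y$. Read off the answer $b$, using a default if there is none, and run the circuit backwards. This performs a measurement $(B^y_b)_b$ on the $g$ qubits in polynomial time. Define
\begin{align*}
\Phi_x\sigma&=\sum_aB^x_a\sigma B^x_a, & \Phi&=\frac1{|Q|}\sum_x\Phi_x,\\
\ell_x(\sigma)&=\sum_{y,a,b:\ (x,y,a,b)\in W}\tr(B^y_bB^x_a\sigma B^x_a), & \ell&=\sum_x\ell_x .
\end{align*}
Put $T=32|Q||W|^2g$ and
\[
\Delta_x=\ell_x(\rho)+\sum_{t<T}\bigl|\ell(\Phi^t\Phi_x\rho)-\ell(\Phi^t\rho)\bigr| .
\]
The standard facts on gentle measurement and entropy used below can be found in \cite{Wilde}.

\begin{lemma}\label{small}
If $p_x$ is true, then $\Delta_x=O(T\sqrt\varepsilon)$.
\end{lemma}

\begin{proof}
For each $z$ choose $a(z)$ with $q_{a(z)}(z)$ true, or arbitrarily if this is impossible. For every $y$, the error bound gives
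\begin{equation}\label{two}
\sum_z\ \sum_{b:\ (x,y,a(z),b)\in W}\tr(B^y_b\rho_z)\leq\varepsilon .
\end{equation}
Let $P_z=B^x_{a(z)}$. Taking $y=x$ yields $\sum_z\tr((I-P_z)\rho_z)\leq\varepsilon$. The gentle measurement inequality says that $\lVert\xi-P\xi P\rVert_1\leq2\sqrt{\tr\xi\cdot\tr((I-P)\xi)}$ for positive $\xi$ and a projection $P$. With Cauchy--Schwarz it gives
\[
\sum_z\lVert\rho_z-P_z\rho_zP_z\rVert_1\leq2\sqrt\varepsilon .
\]
The operator $\rho'=\sum_zP_z\rho_zP_z$ is fixed by $\Phi_x$, so $\lVert\Phi_x\rho-\rho\rVert_1\leq4\sqrt\varepsilon$. By (\ref{two}), $\ell_x(\rho')\leq|Q|(\varepsilon+2\sqrt\varepsilon)$, and hence $\ell_x(\rho)=O(\sqrt\varepsilon)$. Finally, $\Phi$ does not increase the trace norm, and $|\ell(\xi)|\leq|Q|^2\lVert\xi\rVert_1$.
\end{proof}

\begin{lemma}\label{large}
$\sum_x\Delta_x\geq1/8$.
\end{lemma}

\begin{proof}
The von Neumann entropy $\Ent$ of a state on $g$ qubits, in natural units, lies between $0$ and $g$. So for some $t<T$ the state $\sigma=\Phi^t\rho$ has $\Ent(\Phi\sigma)-\Ent(\sigma)\leq g/T$. The difference $\Ent(\Phi_x\sigma)-\Ent(\sigma)$ is the relative entropy of $\sigma$ with respect to $\Phi_x\sigma$. By Pinsker's inequality it is at least $\frac12\lVert\sigma-\Phi_x\sigma\rVert_1^2$. Concavity of entropy now gives, for every $x$,
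\[
\lVert\sigma-\Phi_x\sigma\rVert_1\leq\sqrt{2|Q|g/T}=\frac1{4|W|}.
\]
The Powers--St\o rmer inequality \cite{PSt} says that $\lVert\sqrt\xi-\sqrt\zeta\rVert_2^2\leq\lVert\xi-\zeta\rVert_1$ for positive $\xi,\zeta$. The unitary $U=I-2B^x_a$ commutes with $\Phi_x\sigma$, so
\[
4\lVert B^x_a\sqrt\sigma-\sqrt\sigma B^x_a\rVert_2^2
=\lVert U\sqrt\sigma U-\sqrt\sigma\rVert_2^2
\leq\lVert U\sigma U-\sigma\rVert_1\leq\frac1{2|W|}.
\]
Since $\ell(\sigma)=\sum_W\lVert B^y_bB^x_a\sqrt\sigma\rVert_2^2$, Fact \ref{mip}(b) yields
\[
\tfrac12\leq2\ell(\sigma)+2|W|\cdot\frac1{8|W|},
\]
that is, $\ell(\sigma)\geq1/8$. On the other hand,
\[
\ell(\sigma)=\ell(\rho)+\sum_{j<t}\frac1{|Q|}\sum_x\bigl(\ell(\Phi^j\Phi_x\rho)-\ell(\Phi^j\rho)\bigr)\leq\sum_x\Delta_x.\qedhere
\]
\end{proof}

Every value of $\ell$ or $\ell_x$ that occurs in $\Delta_x$ is a sum of at most $|Q|^2$ probabilities of polynomial time experiments. Each experiment begins with a fresh run of $\cal M$. By sampling, a quantum machine can therefore estimate all the $\Delta_x$ to within $1/(32|Q|)$ in polynomial time, failing with probability at most $2^{-n}$. Let it choose an $x$ with the greatest estimate. By Lemma \ref{large}, this $x$ has $\Delta_x\geq1/(16|Q|)$. By Lemma \ref{small}, $p_x$ is then false, provided $n$ is large. So $F$ is solvable.

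\subsection{If the machine halts}

Fix measurements on $\mathbb C^r$ as in Fact \ref{mip}(a), and put into the oracle one unitary that implements them. For each $n$ the oracle will also contain a reflection, depending on a hidden question $x\in Q$.

Take an orthonormal basis of $\mathbb C^r$, each vector of which lies in the range of some $B^x_a$. For each $z\in\{0,1\}^n$, let $v_z$ be a vector of this basis multiplied by a complex number of modulus one. Put
\[
\Psi=2^{-n/2}\sum_z|z\rangle\otimes v_z,\qquad\chi=\bigl(|\emptyset\rangle-\Psi\bigr)/\sqrt2,
\]
where $|\emptyset\rangle$ is an additional standard basis vector. The reflection is $I-2\chi\chi^\dagger$, and it sends $|\emptyset\rangle$ to $\Psi$. In the $n$th interpretation, $p_x$ is the only true propositional letter. The numeral $1z$ names $z$, and $q_a(z)$ holds iff $v_z$ is in the range of $B^x_a$.

A machine solves $E$ without error as follows. It prepares $\Psi$, measures and announces $z$, and answers $y$ by applying the measurement $B^y$ to $v_z$. If $q_a(z)$ holds and the outcome $b$ is possible, then $B^y_bB^x_a\neq0$, so $(x,y,a,b)\notin W$.

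Now let $\cal K$ be a quantum machine for $F$, running in time $T$ on $1^n$, and fix the rest of the oracle. Choose the basis vectors and phases of the $v_z$ uniformly and independently. Whatever $x$ is,
\begin{equation}\label{moments}
\mathbb E\,v_z=0,\qquad\mathbb E\,v_zv_z^\dagger=I/r .
\end{equation}
Ji, Liu and Song \cite{JLS} showed that $T$ calls to the reflection $I-2\chi\chi^\dagger$ can be simulated from $L$ copies of $\chi$, by a procedure independent of $\chi$, with error $O(T/\sqrt L)$ in trace distance. This covers controlled calls, which are the reflections defined by $|1\rangle\otimes\chi$. Take $L=nT^2$.

Expand $\chi^{\otimes L}$ and delete the terms in which some string $z$ occurs twice. This changes the vector by at most $L2^{-n/2}$ in norm. In each term of the outer product of the remaining vector with itself, each $v_z$ occurs at most once and each $v_z^\dagger$ at most once. By independence and (\ref{moments}), the expectation of this outer product does not depend on $x$.

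So the averaged output of $\cal K$ is within $o(1)$ of a distribution that does not depend on $x$. Under that distribution, for some $x$, the probability of choosing $\neg p_x$ or not completing a choice is at least $1/|Q|$. For large $n$ we may therefore fix $x$ and the $v_z$ so that $\cal K$ has error at least $1/(2|Q|)$. Start with arbitrary choices for all $n$ and diagonalize as in Subsection \ref{assemble}. The result is an oracle and a sequence of interpretations under which $E$ is solvable and $F$ is not. This completes the proof of Theorem \ref{quantum}.

\begin{remark}
Sound quantum calculi do exist. Allow each node of \clr\ to be asked at most once along any path of a proof. Each machine started then takes part in a single play, and everything else acts on it as a randomized classical environment. So (\ref{one}), and with it the error bound of Theorem \ref{sound}, holds for quantum machines. Theorem \ref{quantum} says that every recursively enumerable sound extension of this calculus still misses a quantum valid inference. We do not know whether the theorem remains true when only classical oracles are admitted.
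\end{remark}

\end{document}
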